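\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\real}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{The critical Euclidean dimension for\\ positive definite functions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isotropic positive definite function on $\real^d$ that vanishes beyond
distance $\pi$ remains positive definite with the great circle distance on
$\sphere^d$ as argument if $d$ is odd. For even $d$ this was recently
disproved. We measure the loss by means of Schoenberg's classes $\Phi_D$ with a
real dimension $D$. On $\sphere^2$ the substitution is valid for the whole class
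if and only if $D\ge3$, and on $\sphere^4$ if and only if
$D\ge\log_2 18=4.1699\ldots$ For every $d\ge3$ it suffices that
$D\ge d+\log_2(9/8)$. The excess that is needed in even dimensions decays
exponentially in $d$, and no faster. For functions of small support we find the
threshold in every dimension: it is the least $D$ for which
$(1-e^{-s})^{(d-1)/2}s^{-(D-1)/2}$ is completely monotone. Finally, the scale
mixtures of Euclid's hat pass from $\real^d$ to $\sphere^d$ for all $d\ge2$,
with no loss of dimension and no support condition.
\end{abstract}

\section{Introduction}\label{sec:intro}

Locally supported correlation functions and radial basis functions lead to sparse
matrices in spatial statistics and in scattered data interpolation. Many such
functions are available on Euclidean spaces. For data on a sphere one would like
to keep their formulas and insert the great circle distance.

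We use the notation of Gneiting (2013). The class $\Psi_d$ comprises the
continuous functions $\psi:[0,\pi]\to\real$ with $\psi(0)=1$ for which the kernel
$\psi(\arccos\langle x,y\rangle)$ is positive definite on the unit sphere
$\sphere^d\subset\real^{d+1}$, and $\Psi_d^+$ is the subclass for which it is
strictly positive definite. The class $\Phi_d$ comprises the continuous functions
$\varphi:[0,\infty)\to\real$ with $\varphi(0)=1$ for which $\varphi(\|x-y\|)$ is
positive definite on $\real^d$. These classes are part of a decreasing scale
$\Phi_D$ with a real parameter $D\ge1$, which is recalled in
Section~\ref{sec:euclid}. We write $\Phi_D^c$ for the members of $\Phi_D$ that
vanish on $[c,\infty)$, and $\varphi_{[0,\pi]}$ for the restriction of $\varphi$
to $[0,\pi]$. Our subject is the implication
\begin{equation}\label{eq:transfer}
\varphi\in\Phi_D^\pi\quad\Longrightarrow\quad\varphi_{[0,\pi]}\in\Psi_d .
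\end{equation}

Theorem 3 of Gneiting (2013) establishes \eqref{eq:transfer} for $D=d=3$, with
strict positive definiteness. The extension to all odd $D=d$ is due to Nie and Ma
(2019), Feng and Ge (2022) and Lu (2025). It follows that \eqref{eq:transfer}
holds for even $d$ with $D=d+1$. Ge (2026) and Huang and Zhang (2026) showed that
it fails for all even $D=d$, however small the support is. Thus the
\emph{critical dimension}
\[
D_d=\inf\{D\ge1:\ \text{\eqref{eq:transfer} holds}\}
\]
of an even-dimensional sphere is known to lie between $d$ and $d+1$. We locate
it, and we compare it with the explicit quantity
\[
D_d^0=\min\bigl\{D\ge1:\ (1-e^{-s})^{(d-1)/2}\,s^{-(D-1)/2}
\text{ is completely monotone on }(0,\infty)\bigr\}.
\]

\begin{table}[ht]
\centering
\caption{The critical dimension $D_d$ and the threshold $D_d^0$ for small
supports. The constants $a,A,C>0$ are absolute. The first row, and the upper
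bound in the second, were known.}\label{tab:main}
\medskip
\begin{tabular}{lll}
\hline
Sphere & Critical dimension & Theorems\\
\hline
$d$ odd & $D_d^0=D_d=d$ & \\[2pt]
$d=2$ & $D_2^0=D_2=3$ & \ref{th:nec}\\[2pt]
$d=4$ & $D_4^0=D_4=\log_2 18$ & \ref{th:main}, \ref{th:nec}\\[2pt]
$d\ge6$ even & $d+e^{-Ad}\le D_d^0\le D_d\le d+\min\{\log_2\frac98,\,Ce^{-ad}\}$
 & \ref{th:main}, \ref{th:nec}, \ref{th:exp}\\[2pt]
\hline
\end{tabular}
\end{table}

Section~\ref{sec:spheres} writes the Schoenberg coefficients of
$\varphi_{[0,\pi]}$ as integrals of the spectral density of $\varphi$ against
splines of fractional order. The main results are in Section~\ref{sec:criteria}
and are collected in Table~\ref{tab:main}. In all even dimensions $d\ge4$ the
hypothesis $\varphi\in\Phi_{d+1}$ can be weakened to
$\varphi\in\Phi_{d+\log_2(9/8)}$, and this constant is optimal. On $\sphere^2$
the hypothesis $\varphi\in\Phi_3$ cannot be weakened at all within the scale. If
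the support is allowed to be small, the threshold is exactly $D_d^0$ for every
$d$. We also extend the P\'olya criterion in Theorem 5 of Gneiting (2013) from
$\sphere^3$ to all dimensions. This contains the theorems of Xu (2018) and Lu
(2025) on truncated powers on spheres. We do not determine the exact value of
$D_d$ for even $d\ge6$; this and other open questions are the topic of
Section~\ref{sec:future}.

\section{Isotropic positive definite functions in real dimensions}\label{sec:euclid}

This section collects standard facts. Throughout, $d\ge2$ is an integer, $D>1$ is
real, and
\[
\lambda=\frac{d-1}2,\qquad\mu=\frac{D-1}2 .
\]
The sign $\propto$ denotes equality up to a positive constant factor, and $t_+^p$
equals $t^p$ for $t>0$ and zero otherwise.

The class $\Phi_D$ consists of the functions
$\varphi(t)=\int_{[0,\infty)}\Omega_D(rt)\dd F(r)$, where $F$ is a probability
measure and
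\begin{equation}\label{eq:poisson}
\Omega_D(t)=\Gamma(D/2)\,(2/t)^{(D-2)/2}J_{(D-2)/2}(t)
\propto\int_0^1\cos(tu)\,(1-u^2)^{\mu-1}\dd u .
\end{equation}
For integers $D$ this agrees with the definition in Section~\ref{sec:intro}
(Schoenberg, 1938). The classes decrease with $D$ by Sonine's integral.

For $\varphi\in\Phi_D^c$ we call
\[
f(x)=\int_0^c\varphi(t)\,\Omega_D(2t\sqrt x)\,t^{D-1}\dd t
\]
the \emph{spectral density} of $\varphi$ in dimension $D$. By Hankel inversion,
$\dd F(r)\propto f(r^2/4)\,r^{D-1}\dd r$. Inserting \eqref{eq:poisson} and
inverting the cosine transform gives
\begin{equation}\label{eq:cos}
\int_0^\infty\varphi(t)\cos(ut)\dd t\propto\int_0^\infty x^{\mu-1}f(x+u^2/4)\dd x
\quad\text{for}\quad u\ge0 .
\end{equation}

Let $\cF_\mu^c$ be the set of the entire functions $f\not\equiv0$ that are bounded
and nonnegative on $[0,\infty)$, satisfy $\int_0^\infty x^{\mu-1}f(x)\dd x<\infty$,
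and are such that $s\mapsto f(s^2)$ has exponential type at most $2c$. It contains
the spectral densities of the members of $\Phi_D^c$, and it is closed under the
shifts $f\mapsto f(\cdot+h)$ with $h\ge0$. Conversely, suppose that
$r\mapsto f(r^2/4)$ is a nonzero entire function of exponential type at most $c$
that is nonnegative and rapidly decreasing on $\real$. Then $f$ is a positive
multiple of the spectral density of a smooth member of $\Phi_D^c$, by the
Paley--Wiener theorem for the Hankel transform (Griffith, 1955).

\section{Schoenberg coefficients and dimension walks}\label{sec:spheres}

The Schoenberg coefficients of a continuous function $\psi$ on $[0,\pi]$ with
$\psi(0)=1$ are
\begin{equation}\label{eq:bnd}
b_{n,d}\propto\int_0^\pi\psi(\theta)\,C_n^\lambda(\cos\theta)(\sin\theta)^{2\lambda}\dd\theta,
\qquad n=0,1,\ldots,
\end{equation}
where $C_n^\lambda$ is the Gegenbauer polynomial. They are all nonnegative if and
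only if $\psi\in\Psi_d$ (Schoenberg, 1942). If they are all positive, then
$\psi\in\Psi_d^+$ (Xu and Cheney, 1992).

Given $\lambda$ and $n$, put $x_k=k(n+k)$ for $k\ge0$, and
\[
a_0=1,\qquad
a_k=\frac{(-\lambda)_k}{k!}\,\frac{(n+2k)\,(n+1)_{k-1}}{(n+\lambda+1)_k}
\quad\text{for}\quad k\ge1,
\]
where $(t)_k$ is the rising factorial. Then $a_k=O(k^{-2\lambda-1})$. Define the
spline
\[
M_n(x)=M_n^{\lambda,\mu}(x)=\sum_{k\ge0}a_k\,(x-x_k)_+^{\mu-1}.
\]
The $a_k$ are the classical weights that express Gegenbauer coefficients through
cosine coefficients; special cases appear in Section 3 of Gneiting (2013).

\begin{lemma}\label{le:kernel}
We have $\sum_ka_kx_k^i=0$ for all integers $0\le i<\lambda$. If
$\varphi\in\Phi_D^\pi$ has spectral density $f$, the Schoenberg coefficients of
$\varphi_{[0,\pi]}$ satisfy
\begin{equation}\label{eq:kernel}
b_{n,d}\propto\int_0^\infty M_n(x)\,f(x+n^2/4)\dd x .
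\end{equation}
\end{lemma}

\begin{proof}
A limiting case of Gegenbauer's connection formula (DLMF, 18.18.16) is
\[
\frac2N\cos(N\theta)=\sum_{0\le k\le N/2}\frac{\lambda+N-2k}{\lambda}\,
\frac{(N-k-1)!\,(-\lambda)_k}{(\lambda+1)_{N-k}\,k!}\,C_{N-2k}^\lambda(\cos\theta),
\qquad N\ge1 .
\]
By orthogonality, it yields the cosine series
\begin{equation}\label{eq:series}
C_n^\lambda(\cos\theta)(\sin\theta)^{2\lambda}\propto\sum_{k\ge0}a_k\cos((n+2k)\theta)
\quad\text{for}\quad\theta\in[0,\pi].
\end{equation}
Note that $(n+2k)^2/4=x_k+n^2/4$. For $i<\lambda$ we may differentiate
\eqref{eq:series} $2i$ times at $\theta=0$, where the left-hand side is
$O(\theta^{2\lambda})$. This gives the first claim. For the second, insert
\eqref{eq:series} into \eqref{eq:bnd} and use \eqref{eq:cos}. Fubini's theorem
applies because $\sum|a_k|<\infty$, $f\ge0$, and \eqref{eq:cos} is bounded in $u$.
\end{proof}

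We say that $M_n^{\lambda,\mu}$ is \emph{admissible} if
$\int_0^\infty M_n^{\lambda,\mu}f>0$ for all $f\in\cF_\mu^\pi$. A nonnegative
spline is admissible, because $M_n>0$ on $(0,x_1)$ and the zeros of $f$ are
isolated. The following dimension walk adapts the familiar recurrence for
B-splines.

\begin{lemma}\label{le:walk}
Let $\mu\ge1$. If $M_{n+2}^{\lambda,\mu}$ is admissible, then so is
$M_n^{\lambda+1,\mu+1}$.
\end{lemma}

\begin{proof}
Let $a_k,x_k$ belong to $M=M_n^{\lambda+1,\mu+1}$, and let $a_k^*,x_k^*$ belong to
$M^*=M_{n+2}^{\lambda,\mu}$. From the definitions,
\[
x_{k+1}=x_k^*+n+1,\qquad
a_{k+1}x_{k+1}=-\frac{(\lambda+1)(n+1)(n+2)}{n+\lambda+2}\,a_k^* .
\]
Hence $-(x^{-\mu}M(x))'\propto x^{-\mu-1}M^*(x-n-1)$. Moreover,
$x^{-\mu}M(x)\to\sum a_k=0$ as $x\to\infty$, so that
$M(x)\propto x^\mu\int_x^\infty t^{-\mu-1}M^*(t-n-1)\dd t$. For
$f\in\cF_{\mu+1}^\pi$ we obtain
\[
\int_0^\infty Mf\propto\int_0^\infty M^*f^*,\quad\text{where}\quad
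f^*(x)=\int_0^1s^\mu f(s(x+n+1))\dd s .
\]
The function $f^*$ inherits the sign and the bound on the type from $f$, and it is
$O(x^{-\mu-1})$ at $+\infty$. Thus $f^*\in\cF_\mu^\pi$.
\end{proof}

Since $M_n^{1,1}$ is the indicator function of $(0,x_1]$, the two lemmas recover
the known theorem for odd $D=d\ge3$, with the conclusion
$\varphi_{[0,\pi]}\in\Psi_d^+$.

\section{Criteria for positive definiteness and applications}\label{sec:criteria}

\subsection{Locally supported functions and the optimal excess in dimension}

\begin{theorem}\label{th:main}
Let $d\ge3$ and $D\ge d+\log_2(9/8)$. If $\varphi\in\Phi_D^\pi$, then
$\varphi_{[0,\pi]}\in\Psi_d^+$.
\end{theorem}

Theorem~\ref{th:nec} below shows that for $d=4$ no smaller $D$ will do. The work
lies in this case, $d=4$ and $D=\log_218$. Until the end of the subsection,
\[
\lambda=\tfrac32,\qquad q=\mu-1=\log_2\tfrac32,\qquad\tfrac7{12}<q<0.585 .
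\]
Then $a_k>0$ for all $k\ne1$, and
\begin{equation}\label{eq:a12}
a_1=-\frac32\,\frac{n+2}{n+5/2},\qquad
a_2=\frac38\,\frac{(n+1)(n+4)}{(n+5/2)(n+7/2)}\ge\frac38\,\frac{n+1}{n+3}.
\end{equation}
The difficulty is that $M_n$ dips below zero near $x_2$. We show that it is
positive elsewhere, and that a function of bounded exponential type cannot
concentrate in the dip. We will twice use the inequality
\begin{equation}\label{eq:elem}
1-(1-s)^q\le\frac{qs}{1-s/4}\quad\text{for}\quad0\le s\le\tfrac12 .
\end{equation}
To see it, multiply $(1-(1-s)^q)/(qs)=\sum_k(1-q)_k\,s^k/(k+1)!$ by $1-s/4$. The
coefficients of $s^2,s^3,\ldots$ in the product are positive, so the product is
convex. Its values at $0$ and $\frac12$ are $1$ and $7/(12q)<1$.

\begin{lemma}\label{le:knots}
Let $n\ge2$ and $l\ge3$, and put $v_l=x_1/(x_l-x_1)$. Then
$M_n(x_l)\ge(x_l-x_1)^q\,v_l^2/60$.
\end{lemma}

\begin{proof}
For $0\le k<l$ write $\alpha=l-k$ and $\beta=n+l+k$, so that
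$x_l-x_k=\alpha\beta$. With $\gamma(t)=\Gamma(t+\frac12)/\Gamma(t)$, put
\[
P_k=(\alpha\beta)^q,\qquad h_k=\gamma(\alpha)\gamma(\beta),
\]
and let $P_k=h_k=0$ for $k\ge l$. Then $M_n(x_l)=\sum a_kP_k$. The cosine
expansion of the Gegenbauer polynomials (DLMF, 18.5.11) gives
$h_k\propto\int_0^\pi C_{n+2l-2}^{3/2}(\cos\theta)\cos((n+2k)\theta)\dd\theta$.
So $\sum a_kh_k=0$, by \eqref{eq:series} and orthogonality. As also $\sum a_k=0$,
\begin{equation}\label{eq:affine}
M_n(x_l)=\sum_ka_k\,(P_k-L(h_k))\quad\text{for every affine function }L .
\end{equation}

Let $L_k$ be the line through $(h_k,P_k)$ and $(h_{k+1},P_{k+1})$, and let
$\sigma_k$ be its slope. For $1\le k\le l-2$ put
$s=(\beta-\alpha+1)/(\alpha\beta)$ and $t=(\beta-\alpha-1)/(\alpha\beta)$. Then
$0<t<s\le\frac12$ and
\begin{gather*}
P_{k+1}=P_k(1-s)^q,\qquad P_{k-1}=P_k(1+t)^q,\\
h_k-h_{k+1}=\frac{s\,h_k}{1-1/(2\alpha)},\qquad
h_{k-1}-h_k=\frac{t\,h_k}{1-1/(2\beta)} .
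\end{gather*}
We use \eqref{eq:elem}, the Taylor bound $(1+t)^q-1\ge qt(1-\frac5{24}t)$, and
$(1-\frac1{2\alpha})/(1-\frac1{2\beta})\le1-\frac{s+t}4$. They give
\begin{equation}\label{eq:slopes}
\frac{\sigma_{k-1}}{\sigma_k}\ge\frac{(1-5t/24)(1-s/4)}{1-(s+t)/4}
\ge1+\frac{t\,(4+5s)}{24\,(4-s)} .
\end{equation}
Thus the points $(h_k,P_k)$ with $k<l$ lie on the graph of a convex function.

Next, let $\rho(v)=(1+v)^q/(1+v/2)$. This function increases on $[0,\frac15]$, and
$n+2l-3\ge5$. Therefore
\[
\frac{P_{l-3}/h_{l-3}}{P_{l-2}/h_{l-2}}=\frac{\rho(1/2)}{\rho(1/(n+2l-3))}
\ge\frac{\rho(1/2)}{\rho(1/5)}=\frac{22}{25}\Bigl(\frac54\Bigr)^q>1 .
\]
Hence $L_{l-3}(0)\le0$, and by convexity $L_i(0)\le0$ for all $i\le l-3$. For
these $i$ we have shown that $P_k\ge L_i(h_k)$ for every $k\ge0$. If also
$i\in\{0,1\}$ and we take $L=L_i$ in \eqref{eq:affine}, the term $k=1$ vanishes
and all other terms are nonnegative.

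Now let $s$ and $t=v_l$ be the values for $k=1$. If $l\ge4$, then $t\le\frac13$.
We take $L=L_1$ and keep the term $k=0$:
\[
M_n(x_l)\ge(P_0-P_1)\Bigl(1-\frac{\sigma_1}{\sigma_0}\Bigr)
\ge P_1\,qt\Bigl(1-\frac{5t}{24}\Bigr)\frac t{24+t}\ge\frac{P_1t^2}{60}.
\]
If $l=3$, then $s\ge\frac5{12}$, so that
$1-(1-s)^q\ge qs(1+\frac{1-q}2s)\ge1.08\,qs$. Also $a_2s\ge\frac38t$ by
\eqref{eq:a12}. We take $L=L_0$ and keep the term $k=2$:
\[
M_n(x_3)\ge a_2(P_1-P_2)\Bigl(\frac{\sigma_0}{\sigma_1}-1\Bigr)
\ge\frac38\cdot1.08\cdot\frac7{12}\cdot\frac{73}{24\cdot43}\,P_1t^2
\ge\frac{P_1t^2}{60}.\qedhere
\]
\end{proof}

The next lemma is a reproducing kernel estimate of a standard type; compare
de~Branges (1968).

\begin{lemma}\label{le:christoffel}
Let $g$ be entire, and bounded and nonnegative on $[0,\infty)$. Suppose that
$g(s^2)$ has exponential type at most $2\tau$, and put
$W(X)=\sqrt X/(X+\frac14)^2$. Then
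\[
g(X)W(X)\le\Bigl(\frac\tau{2\pi\sqrt X}+\frac3{4\pi X}\Bigr)\int_0^\infty gW
\quad\text{for}\quad X>0 .
\]
\end{lemma}

\begin{proof}
By the Fej\'er--Riesz--Akhiezer theorem (Boas, 1954, Section 7.5),
$g(s^2)=|h(s)|^2$ on $\real$, where $h$ is entire of exponential type at most
$\tau$. Put
\[
G(s)=\frac{e^{i\tau s}\,s\,h(s)}{(s+i/2)^2},\qquad
\Theta(s)=e^{2i\tau s}\Bigl(\frac{s-i/2}{s+i/2}\Bigr)^2 .
\]
Then $G$ is in the Hardy space $H^2$ of the upper half-plane, and $G/\Theta$ is in
that of the lower half-plane. So $G$ belongs to $H^2\ominus\Theta H^2$, whose
reproducing kernel on $\real$ is
$k(s,t)=(1-\Theta(s)\overline{\Theta(t)})/(2\pi i(t-s))$. For $s=\sqrt X$,
\[
k(s,s)=k(-s,-s)=\frac\tau\pi+\frac1{\pi(s^2+1/4)}\le\frac\tau\pi+\frac1{\pi s},
\qquad|k(s,-s)|\le\frac1{2\pi s}.
\]
The Gram matrix of the evaluations at $\pm s$ has norm $k(s,s)+|k(s,-s)|$. Hence
\[
2\sqrt X\,g(X)W(X)=|G(s)|^2+|G(-s)|^2
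\le\Bigl(\frac\tau\pi+\frac3{2\pi s}\Bigr)\|G\|_2^2,
\]
and $\|G\|_2^2=\int_0^\infty gW$.
\end{proof}

\begin{lemma}\label{le:adm}
The spline $M_n^{3/2,\,1+q}$ is admissible for all $n\ge2$.
\end{lemma}

\begin{proof}
Put $\eta=1/(n+3)\le\frac15$, $w=v_2=x_1/(x_2-x_1)=1-2\eta$ and
$\kappa=\eta/(20w)\le\frac1{60}$. For $x>x_1$ we use the variables
$X=(x-x_1)/x_1$ and $v=1/X$. Define
\[
e(v)=\frac{M_n(x)}{(x-x_1)^q}-\kappa v^2
=(1+v)^q+a_1+\sum_{k\ge2}a_k\Bigl(1-\frac v{v_k}\Bigr)_+^q-\kappa v^2 .
\]
This function is concave on $[w,\infty)$ and on each interval $[v_{k+1},v_k]$. By
Lemma~\ref{le:knots} it is nonnegative on $(0,v_3]$. Since $2^q=\frac32$,
\eqref{eq:a12} and \eqref{eq:elem} give
\begin{align*}
-e(w)&=\frac32\Bigl(\frac{1-\eta}{1-\eta/2}-(1-\eta)^q\Bigr)+\frac{\eta w}{20}
\le\frac{3\eta}2\Bigl(\frac q{1-\eta/4}-\frac{1/2}{1-\eta/2}\Bigr)+\frac{\eta w}{20}\\
&\le\frac{3\eta}2\cdot\frac{0.085-0.1675\,\eta}{0.855}+\frac{\eta w}{20}
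\le0.201\,\eta w .
\end{align*}

Let $v_+=w(1+\eta/2)\le1$ and $v_-=w(1-\eta/3)\ge0.56>v_3$. On $(w,1]$ we have
$e'\ge\frac34q-\frac1{30}>0.402$, so $e(v_+)\ge0$. Also
$e(2)\ge3^q-\frac32-\frac1{15}>0$. On $[v_-,w]$ the derivative of $(1+v)^q$ is
less than $\frac12$. Furthermore $a_2(\eta/3)^q\ge\frac38\eta w$, by
\eqref{eq:a12} and $15^{1-q}>3$. Hence
\[
e(v_-)\ge\bigl(-0.201-\tfrac16+\tfrac38\bigr)\eta w>0 .
\]
By concavity, $e\ge0$ on $(0,2]$ outside $J=[v_-,v_+]$, and the negative part of
$e$ satisfies
\[
\int_Je^-(v)\dd v\le\tfrac12\cdot0.201\,\eta w\cdot\tfrac56\,\eta w
\le1.68\,\kappa\,\eta w^3 .
\]

We claim that, for all $X>0$,
\begin{equation}\label{eq:minorant}
x_1^{-q}M_n(x)\ge\kappa W(X)-v^{-q}e^-(v)\,\mathbf 1_J(v).
\end{equation}
For $v\le2$ this holds because $W(X)=v^{3/2}(1+v/4)^{-2}\le v^{2-q}$. For $v\ge2$
the left-hand side is at least $(1+X)^q-\frac32X^q\ge(\frac32)^q-1>4\kappa$, while
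$W\le4$.

Now let $f\in\cF_\mu^\pi$ and $g(X)=f(x_1(1+X))$. Lemma~\ref{le:christoffel}
applies with $\tau=\pi\sqrt{n+1}$. For $v\in J$ it gives
\[
g(X)\le v^{-1}(1+v/4)^2\bigl(\tfrac12\sqrt{n+1}+\tfrac14\bigr)\int_0^\infty gW .
\]
On $J$ we have $(w/v)^3\le(15/14)^3\le1.23$ and $v^{-q}(1+v/4)^2\le1.83$. For
$n\ge2$ we have $\eta(\frac12\sqrt{n+1}+\frac14)\le0.224$. Therefore
\[
\int_Jv^{-q-2}e^-(v)\,g(1/v)\dd v
\le1.68\cdot1.23\cdot1.83\cdot0.224\;\kappa\int_0^\infty gW
\le0.85\,\kappa\int_0^\infty gW .
\]
By \eqref{eq:minorant}, $\int_{x_1}^\infty M_nf>0$. On $(0,x_1]$ the spline is
positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $d$ is even and $D=d+\log_2(9/8)$. By
Lemmas~\ref{le:kernel}, \ref{le:walk} and~\ref{le:adm}, $b_{n,d}>0$ whenever
$n+d\ge6$. It remains to treat $b_{0,4}$ and $b_{1,4}$. Here we transform the
weight in \eqref{eq:bnd} as a sine polynomial, as Ge (2026) does in degree two.
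Termwise integration of the power series shows that
\[
k\theta-\sin(k\theta)=\tfrac12\theta^3\int_0^k\Omega_4(r\theta)\sqrt{k^2-r^2}\,r\dd r .
\]
Now $4\sin^3\theta=3\sin\theta-\sin3\theta$ and
$8\cos\theta\sin^3\theta=2\sin2\theta-\sin4\theta$. If $f$ is the spectral density
of $\varphi\in\Phi_4^\pi$ in dimension four, then $b_{0,4}$ and $b_{1,4}$ are
therefore positive multiples of the integrals of $rf(r^2/4)$ against
\[
(9-r^2)_+^{1/2}-3(1-r^2)_+^{1/2}\qquad\text{and}\qquad
(16-r^2)_+^{1/2}-2(4-r^2)_+^{1/2}.
\]
Both functions are nonnegative, and they are positive on $(0,3)$.
\end{proof}

\subsection{Necessary conditions}

The counterexamples of Ge (2026) and Huang and Zhang (2026) have a negative
coefficient of degree two. Ours have a negative coefficient of large degree. As
$n\to\infty$, we have $a_k\to(-\lambda)_k/k!$ and $x_k/x_1\to k$. So $M_n$,
suitably scaled, tends to
\[
B_\mu(x)=\sum_{k\ge0}\frac{(-\lambda)_k}{k!}\,(x-k)_+^{\mu-1}.
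\]
For $\mu=\lambda$ this is a multiple of the fractional B-spline of Unser and Blu
(2000). The Laplace transform of $B_\mu/\Gamma(\mu)$ is
\[
T_\mu(s)=(1-e^{-s})^\lambda s^{-\mu}.
\]
The values of $\mu$ for which $T_\mu$ is completely monotone form a closed
half-line. It lies in $[\lambda,\infty)$, because otherwise $T_\mu(0+)=0$. It
contains $m=\lceil\lambda\rceil$, because
$T_m(s)=((1-e^{-s})/s)^m(1-e^{-s})^{\lambda-m}$. Thus $D_d^0$ is well defined,
$D_d^0=d$ for odd $d$, and $B_\mu\ge0$ almost everywhere if and only if
$D\ge D_d^0$.

\begin{theorem}\label{th:nec}
\mbox{}
\begin{itemize}
\item[(a)] If $D<D_d^0$, then for every $c\in(0,\pi]$ there is a smooth function
$\varphi\in\Phi_D^c$ with $\varphi_{[0,\pi]}\notin\Psi_d$. In particular,
$D_d\ge D_d^0$.
\item[(b)] We have $D_2^0=D_2=3$ and $D_4^0=D_4=\log_218$.
\item[(c)] There is an absolute constant $A$ such that $D_d^0\ge d+e^{-Ad}$ for
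all even $d$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) As $B_\mu$ is negative on an interval, there is a real, even Schwartz function
$h$ with $\int_0^\infty B_\mu(x)h(\sqrt x)^2\dd x<0$. This integral is continuous
on the Schwartz space. So we may assume that the Fourier transform of $h$ has
compact support, say in $[-\tau,\tau]$. Then
\[
f_n(x)=h\Bigl(\sqrt{(x-n^2/4)/(n+1)}\Bigr)^2
\]
is entire and nonnegative on $\real$. By Section~\ref{sec:euclid} it is a positive
multiple of the spectral density of a smooth function $\varphi_n\in\Phi_D$ that
vanishes beyond $\tau/\sqrt{n+1}$. For large $n$, \eqref{eq:kernel} shows that the
$n$th Schoenberg coefficient of $\varphi_n$ is a positive multiple of
\[
\sum_ka_k\int_0^\infty(x-x_k/x_1)_+^{\mu-1}h(\sqrt x)^2\dd x .
\]
The integrals are uniformly bounded, and $|a_k|\le2|(-\lambda)_k|/k!$. Hence the
sum converges to $\int_0^\infty B_\mu(x)h(\sqrt x)^2\dd x<0$.

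(b) On $(1,2)$ we have $B_\mu(x)=x^{\mu-1}-\lambda(x-1)^{\mu-1}$. This is negative
near $1$ if $\mu<1$, and near $2$ if $2^{\mu-1}<\lambda$. Thus $D_2^0\ge3$ and
$D_4^0\ge\log_218$. Conversely, $D_2\le3$ by Theorem 3 of Gneiting (2013), and
$D_4\le\log_218$ by Theorem~\ref{th:main}.

(c) Suppose that $T_\mu$ is completely monotone, where $\mu=\lambda+\eps$ and
$0\le\eps\le\frac12$. Let $C\ge1$ denote absolute constants. The function
$E(s)=((1-e^{-s})/s)^\lambda$ and its reciprocal are analytic and bounded by
$C^\lambda$ for $|s|\le4$. The Taylor coefficients of $s^{-\eps}-1$ at $s=1$ are
at most $\eps$ in modulus. Since $T_\mu=s^{-\eps}E$ is the Laplace transform of a
positive measure,
\[
\frac{|T_\mu^{(k)}(1+2\pi i)|}{k!}\le\frac{|T_\mu^{(k)}(1)|}{k!}
\le C^\lambda(3^{-k}+\eps).
\]
Split the Taylor series of $T_\mu(2\pi i+t)=t^\lambda E(t)(2\pi i+t)^{-\mu}$ at
$t=1$ into two series according to this bound. We obtain
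$t^\lambda=G_1(t)+G_2(t)$ with analytic functions such that, for
$0<\delta\le\frac12$,
\[
|G_1(t)|\le C^\lambda\ \text{ for }|t|\le1,\qquad
|G_2(t)|\le C^\lambda\eps/\delta\ \text{ for }|t-\delta|\le\delta/2 .
\]
Cauchy's estimate for the derivative of order $2\lambda=d-1$ at $t=\delta$ gives
\[
\frac{\Gamma(\lambda)\Gamma(\lambda+1)}{\pi\,\Gamma(2\lambda+1)}\,\delta^{-\lambda}
\le C^\lambda(1+\eps\delta^{-d}).
\]
Here we used that $\lambda$ is half an odd integer. It follows that
$\delta^{-\lambda}\le C^\lambda(1+\eps\delta^{-d})$ with a larger $C$. The choice
$\delta=1/(4C)$ yields $\eps\ge\delta^d$.
\end{proof}

\subsection{High dimensions and small supports}

The next two theorems are counterparts of parts (c) and (a) of
Theorem~\ref{th:nec}.

\begin{theorem}\label{th:exp}
There are absolute constants $a,C>0$ such that $\varphi_{[0,\pi]}\in\Psi_d^+$
whenever $\varphi\in\Phi_D^\pi$ and $D\ge d+Ce^{-ad}$.
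\end{theorem}

\begin{theorem}\label{th:local}
If $D>D_d^0$, there is a number $c=c(d,D)\in(0,\pi]$ such that
$\varphi_{[0,\pi]}\in\Psi_d^+$ for all $\varphi\in\Phi_D^c$.
\end{theorem}

By the result for odd dimensions, and since $D_2^0=3$, it suffices to consider
$d=2m\ge4$ and $\mu=\lambda+\eps$ with $0<\eps<\frac12$. For $2\le j\le m$ put
$p=j-\frac32+\eps$ and
\[
M^{[j]}(x)=\sum_{k\ge0}a_k\prod_{i=j}^{m-1}(x_i-x_k)\,(x-x_k)_+^p .
\]
Thus $M^{[m]}=M_n$, and $M^{[j]}$ has no knots at $x_j,\ldots,x_{m-1}$.

\begin{lemma}\label{le:insert}
If $M^{[j]}\ge0$ for some $j$, then $M_n\ge0$.
\end{lemma}

\begin{proof}
Let $j<m$ and $N=M^{[j+1]}$. Then $(x-x_j)N'-(p+1)N=-(p+1)M^{[j]}\le0$. So
$|x-x_j|^{-p-1}N(x)$ is nondecreasing to the left of $x_j$ and nonincreasing to
the right. It vanishes for $x\le0$, and it tends to zero at $+\infty$ by
Lemma~\ref{le:kernel}. Hence $N\ge0$, and we iterate.
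\end{proof}

We now represent $M^{[j]}$ by a contour integral. Put $\nu=n+2m$ and
$\zeta(u)=x_m+u(\nu+u)$, so that $x_k=\zeta(k-m)$. Let
\[
Q=\frac{\Gamma(-u)\,\Gamma(\nu+u)}{\Gamma(\frac12-u)\,\Gamma(\nu+u+\frac12)}
=-\cot(\pi u)\,S,\qquad
S=\frac{\Gamma(u+\frac12)\,\Gamma(\nu+u)}{\Gamma(u+1)\,\Gamma(\nu+u+\frac12)} .
\]
As $Q$ is invariant under $u\mapsto-\nu-u$, it is a meromorphic function of
$\zeta$. By Stirling's formula it is $O(|\zeta|^{-1/2})$ at infinity, outside any
sector around the positive axis. The function $Q/\prod_{i<m}(x_i-\zeta)$ has
simple poles at the $x_k$ and no other poles. In the variable $z=u+m$ it equals
\[
\frac{\Gamma(-z)\,\Gamma(n+z)}{\Gamma(\lambda+1-z)\,\Gamma(n+z+\lambda+1)} .
\]
From this we read off that its residue at $\zeta=x_k$ is $-a_k$, up to a positive
factor that does not depend on $k$.

Let $x$ be real and not a knot. Integrate $Q\,(x-\zeta)^p/\prod_{i<j}(x_i-\zeta)$,
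which is $O(|\zeta|^{\eps-2})$, over the line $\operatorname{Re}\zeta=x$, and close
the contour on the left. The residues add up to a negative multiple of
$M^{[j]}(x)$. By the Hermite--Genocchi formula,
$\prod_{i<j}(\zeta-x_i)^{-1}=\mathbb E\,(\zeta-Y)^{-j}$, where $Y$ is a random
variable with a bounded density on $[x_0,x_{j-1}]$. We combine the two conjugate
halves of the line, using $x-\zeta=e^{-i\pi}(\zeta-x)$ on the upper half. The
result is
\begin{equation}\label{eq:contour}
M^{[j]}(x)\propto\mathbb E\,K(x,Y),\qquad
K(x,y)=\operatorname{Re}\Bigl(e^{-i\pi\eps}\int_x^{x+i\infty}Q\,U\dd\zeta\Bigr),
\qquad U=\frac{(\zeta-x)^p}{(\zeta-y)^j}.
\end{equation}
Fubini's theorem applies since $t^p\,\mathbb E|x+it-Y|^{-j}=O(t^{\eps-1/2})$ as
$t\downarrow0$. If $x<y$, there are no poles to the left of the line, and
$K(x,y)=0$.

\begin{lemma}\label{le:contour}
Let $y=\zeta(\eta)$ and $x=\zeta(\xi)$, where $-m\le\eta\le j-1-m$ and $\xi>\eta$.
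Put
\[
u_0=\max\{\xi,-\tfrac14\},\qquad\delta=u_0-\xi,\qquad H=u_0-\eta,\qquad
\Lambda=\nu+u_0 .
\]
There are absolute constants $C$ and $L$ such that
\begin{equation}\label{eq:K}
K(x,y)\ge(H\Lambda)^{\eps-1}
\Bigl(\frac{\eps}{Cj}-\Bigl(\frac{C(\delta+j)}H\Bigr)^p\Bigr),
\end{equation}
and such that $K(x,y)>0$ whenever $\delta\ge Lj$ and $\eps\le\frac14$.
\end{lemma}

\begin{proof}
The letter $C$ denotes absolute constants. Deform the path in \eqref{eq:contour}
so that $u$ runs from $\xi$ to $u_0$ and then along the ray $u=u_0+it$, $t>0$. On
the ray write $Q=iS+RS$. Here $R=-\cot(\pi u)-i$ satisfies
$|R|\le2/(e^{2\pi t}-1)$, and $|R|\le2e^{-2\pi t}$ if $u_0=-\frac14$. The function
$S$ is analytic for $\operatorname{Re}u\ge-\frac14$, where
\[
C^{-1}\le|S|\,|(u+1)(\nu+u)|^{1/2}\le C .
\]
So the integral of $iSU$ can be turned down to the real axis, which gives
\[
K(x,y)\ge\cos(\pi\eps)\int_x^{\zeta(u_0)}QU\dd\zeta
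+\sin(\pi\eps)\int_{\zeta(u_0)}^\infty SU\dd\zeta
-\int_0^\infty|RSU\zeta'|\dd t=I_1+I_2-I_3 .
\]
Both $I_1$ and $I_2$ are nonnegative, since $Q>0$ for $-\nu/2\le u<0$. We will use
that $-\nu/2\le\eta\le-1$ and
\begin{equation}\label{eq:factors}
\zeta-x=(u-\xi)(\nu+u+\xi),\qquad\zeta-y=(u-\eta)(\nu+u+\eta).
\end{equation}

For real $u\ge u_0$ we have $S\ge C^{-1}(\zeta-y)^{-1/2}$. Also
$x-y\le\zeta(u_0)-y\le H\Lambda$. If $\zeta-y\ge jH\Lambda$, it follows that
$U\ge(1-1/j)^j(\zeta-y)^{\eps-3/2}$. Hence
$I_2\ge\eps(H\Lambda)^{\eps-1}/(Cj)$.

On the ray we have $|u-\xi|\le\delta+t$ and $|u-\eta|\ge H\ge\frac34$. The moduli
of $\zeta'$ and of the second factors in \eqref{eq:factors} are comparable to
$|\nu+u|\ge\Lambda$. Thus
\[
|SU\zeta'|\le C(H\Lambda)^{\eps-1}\bigl(C(\delta+t)/H\bigr)^p .
\]
We integrate, using the first bound on $R$ if $\delta=0$ and the second otherwise.
As $\frac12\le p\le j$, this gives
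$I_3\le(H\Lambda)^{\eps-1}(C(\delta+j)/H)^p$, and \eqref{eq:K} follows.

Finally, let $\delta\ge Lj$ with $L\ge2$, and $\eps\le\frac14$. Then
$u_0=-\frac14$ and $L\le\nu/4$. At $u=u_0$ all four factors in \eqref{eq:factors}
are at least $\delta$. Let $U_0$ be the value of $U$ at this point. For
$u\in[u_0-L/2,u_0]$ we have $U\ge(1-\frac1{2j})^{2j}U_0\ge U_0/4$ and
$Q\zeta'\ge C^{-1}(\nu/|u|)^{1/2}$. So $I_1\ge C^{-1}(\nu L)^{1/2}U_0$. On the ray
we have $|U|\le(1+t/\delta)^{2j}U_0\le e^tU_0$ and $|S\zeta'|\le C\nu^{1/2}$. So
$I_3\le C\nu^{1/2}U_0$. Thus $I_1>I_3$ if $L$ is a sufficiently large absolute
constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
Let $C,L\ge1$ be as in Lemma~\ref{le:contour}, and put
\[
j=\Bigl\lfloor\frac m{2eC(L+1)}\Bigr\rfloor,\qquad\eps=Cj\,e^{2-j}.
\]
Suppose that $m$ is so large that $j\ge2$ and $\eps\le\frac14$. We have
$H\ge m-j\ge m/2$. If $\delta<Lj$, then $C(\delta+j)/H\le e^{-1}$, and
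\eqref{eq:K} gives $K(x,y)\ge0$. If $\delta\ge Lj$, then $K(x,y)>0$ as well. By
\eqref{eq:contour} and Lemma~\ref{le:insert}, $M_n\ge0$ for every $n$. Hence all
Schoenberg coefficients are positive when $D\ge d+2\eps$, and $\eps$ is
exponentially small in $d$. For the finitely many remaining values of $m$ the
condition $D\ge d+1$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Apply \eqref{eq:contour} and \eqref{eq:K} with $j=m$. For $\xi>0$ we have
$\delta=0$, $H\ge\xi$ and $H\Lambda\le2x$. So there are an index $k_0$, which does
not depend on $n$, and numbers $\gamma_n>0$ such that
\begin{equation}\label{eq:tail}
M_n(x)\ge\gamma_nx^{\eps-1}\quad\text{for}\quad x\ge x_{k_0}.
\end{equation}
Put $\mu_0=(D_d^0-1)/2<\mu$. The function $B_\mu$ is a positive multiple of a
fractional integral of $B_{\mu_0}\ge0$, so it is strictly positive on
$(0,\infty)$. As $\mu>1$, it is continuous, and $x_1^{1-\mu}M_n(x_1x)\to B_\mu(x)$
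uniformly on $[1,k_0^2]$. Since $x_{k_0}\le k_0^2x_1$, it follows that $M_n>0$ on
$(0,\infty)$ for all but finitely many $n$.

Fix one of the remaining $n$. Let $f\in\cF_\mu^c$ and
$I=\int_0^\infty x^{\eps-1}f(x)\dd x$. The function
$g(s)=f(s^2)(\sin(cs)/(cs))^2$ is nonnegative and integrable on $\real$, and has
exponential type at most $4c$. By Fourier inversion and the inequality
$(\sin t/t)^2\le|t|^{2\eps-1}$,
\[
\sup_\real g\le\frac{4c}\pi\int_\real g\le\frac4\pi\,c^{2\eps}I .
\]
If $c^2x_{k_0}\le1$, we get $f\le2c^{2\eps}I$ on $[0,x_{k_0}]$. By
\eqref{eq:tail},
\[
\int_0^\infty M_nf\ge\gamma_nI
-2c^{2\eps}I\int_0^{x_{k_0}}|M_n(x)-\gamma_nx^{\eps-1}|\dd x .
\]
This is positive for all $f\in\cF_\mu^c$ once $c$ is small enough.
Lemma~\ref{le:kernel} completes the proof.
\end{proof}

\subsection{Criteria of P\'olya type}

For an important subclass of $\Phi_d$ no dimension is lost. Euclid's hat is the
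normalized self-convolution of the indicator function of a ball of unit diameter
in $\real^d$, that is,
\[
h_d(t)\propto\int_t^\infty(1-u^2)_+^\lambda\dd u,\qquad h_d(0)=1 .
\]
Gneiting (1999) characterized its scale mixtures by convexity conditions. The case
$d=3$ of the next result is Theorem 5 of Gneiting (2013).

\begin{theorem}\label{th:polya}
Let $d\ge2$ and $\varphi(t)=\int_{(0,\infty)}h_d(t/c)\dd F(c)$, where $F$ is a
probability measure. Then $\varphi_{[0,\pi]}\in\Psi_d^+$.
\end{theorem}

The proof writes each Schoenberg coefficient as a mixture of squares, in the
spirit of Gasper (1975). The squares are the coefficients of self-convolutions of
spherical caps, for which see Beatson and zu Castell (2017).

\begin{proof}
It suffices to show that all coefficients \eqref{eq:bnd} of $h_d(\theta/c)$ are
positive. This is clear for $n=0$. For $n\ge1$ put $s=\tan^2(\theta/2)$ and
\[
\mathcal L[\chi]=\int_0^\pi\chi\;C_{n-1}^{\lambda+1}(\cos\theta)\,
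(\sin\theta)^{2\lambda+1}\dd\theta .
\]
An integration by parts gives $b_{n,d}\propto\mathcal L[(c^2-\theta^2)_+^\lambda]$.

Let $\omega\in(0,\pi)$ and $\sigma=\tan^2(\omega/2)$. Gegenbauer's product formula
(DLMF, 18.17.5) states that
\[
C_{n-1}^{\lambda+1}\bigl(\cos\tfrac\omega2\bigr)^2\propto\int_0^\pi
C_{n-1}^{\lambda+1}\bigl(\cos^2\tfrac\omega2+\sin^2\tfrac\omega2\cos\phi\bigr)
(\sin\phi)^{2\lambda+1}\dd\phi .
\]
The substitution $\sin\frac\theta2=\sin\frac\omega2\sin\frac\phi2$ turns the
integral into a positive multiple of $\mathcal L[(\sigma-s)_+^\lambda]$. This
quantity is therefore nonnegative, and it is positive for all but finitely many
$\sigma>0$. Integrating over $\sigma$ with suitable weights, and letting
$t\downarrow0$ for the last claim, we find that
\begin{equation}\label{eq:L}
\mathcal L[(\sigma-s)_+^{\lambda+k}]>0\quad(k\ge1),\qquad
\mathcal L[e^{-ts}]>0\quad(t>0),\qquad\mathcal L[1]\ge0 .
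\end{equation}

The function $\pi^2-\theta^2=\pi^2-4\arctan^2\sqrt s$ is analytic in $s$ off
$(-\infty,-1]$. It is positive on $(-1,\infty)$, tends to zero at $+\infty$, and
has negative imaginary part in the upper half-plane. Hence it is a Stieltjes
function of $1+s$, that is,
\[
\pi^2-\theta^2=\int_{[1,\infty)}\frac{\dd\rho(t)}{s+t}
\]
with a positive measure $\rho$. We use the fact that all positive powers of a
Stieltjes function are completely monotone (Berg, 2004).

If $c\ge\pi$, then $(c^2-\theta^2)^\lambda$ is a nonconstant completely monotone
function of $s$. So $b_{n,d}>0$ by Bernstein's theorem and \eqref{eq:L}. If
$c<\pi$, let $\sigma=\tan^2(c/2)$. Then
\[
\frac{c^2-\theta^2}{\sigma-s}=\int_{[1,\infty)}\frac{\dd\rho(t)}{(\sigma+t)(s+t)} .
\]
The power $\lambda$ of this function is completely monotone on $(-1,\infty)$ and
not constant. Its Taylor series at $\sigma$ converges uniformly on $[0,\sigma]$.
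It gives $(c^2-\theta^2)_+^\lambda=\sum_{k\ge0}e_k(\sigma-s)_+^{\lambda+k}$ with
$e_k>0$, and again $b_{n,d}>0$.
\end{proof}

\subsection{Examples}

\begin{example}[Circular model]
By Theorem~\ref{th:polya}, the function that equals
\[
\frac2\pi\Bigl(\arccos\frac\theta c-\frac\theta c\sqrt{1-\frac{\theta^2}{c^2}}\Bigr)
\]
for $\theta\le c$ and vanishes for $\theta>c$ belongs to $\Psi_2^+$ for every
$c>0$.
\end{example}

\begin{example}[Askey family]
Let $\tau\ge\lambda+1$. We have
$(1-t)_+^{\tau-1}=(1-t^2)_+^{\tau-1}(1+t)^{1-\tau}$, and the last factor is a
completely monotone function of $t^2$. Expanding it in powers of $1-t^2$ shows
that $(1-t)_+^\tau$ is a scale mixture of $h_d$. So
$(1-\theta/c)_+^\tau\in\Psi_d^+$ for all $c>0$ and $\tau\ge(d+1)/2$. For $c\le\pi$
this was conjectured by Beatson, zu Castell and Xu (2014), and proved by Xu (2018)
for odd $d$ and by Lu (2025) for all $d$. The proof of Theorem~\ref{th:polya} does
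not use that $2\lambda$ is an integer. It therefore gives the positivity of the
integrals \eqref{eq:bnd} for every real $\lambda>0$, which is the form in which
the conjecture was stated.
\end{example}

\begin{example}[Wendland family]
For real $D$, the function $(1-t)_+^\tau$ is in $\Phi_D$ if $\tau\ge(D+1)/2$
(Gasper, 1975). If $\varphi\in\Phi_{D+2}^c$, an integration by parts shows that
$\int_t^\infty u\varphi(u)\dd u$ is a positive multiple of a member of $\Phi_D^c$.
Hence $(1+\tau t)(1-t)_+^\tau\in\Phi_D$ for $\tau\ge(D+5)/2$. By
Theorem~\ref{th:main}, the $C^2$-Wendland function
$(1+\tau\theta/c)(1-\theta/c)_+^\tau$ with $c\le\pi$ belongs to $\Psi_4^+$ for
$\tau\ge3+\log_23=4.584\ldots$ The route through $\sphere^5$ requires $\tau\ge5$.
\end{example}

\section{Challenges for future work}\label{sec:future}

Theorems~\ref{th:nec} and~\ref{th:local} identify the threshold for small supports
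in every dimension. For odd $d$ and for $d=2,4$, the threshold is attained and is
the same for all supports up to $\pi$. For even $d\ge6$ we have not decided
whether $D_d=D_d^0$, nor whether Theorem~\ref{th:local} holds at $D=D_d^0$. The
exact exponential rates of $D_d-d$ and $D_d^0-d$ are also open.

On the two-dimensional sphere, Theorem~\ref{th:nec} rules out any further gain
from the scale $\Phi_D$. Progress there has to come from subclasses of $\Phi_2$,
as in Theorem~\ref{th:polya}. A natural next case is that of the
self-convolutions of $(1-\|x\|^2)_+^\kappa$ with $\kappa>0$, which give smoother
correlation functions than Euclid's hat.

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Beatson, R.K. and zu Castell, W. (2017). Dimension hopping and families of
strictly positive definite zonal basis functions on spheres.
\emph{J. Approx. Theory} \textbf{221} 22--37.

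Beatson, R.K., zu Castell, W. and Xu, Y. (2014). A P\'olya criterion for (strict)
positive-definiteness on the sphere. \emph{IMA J. Numer. Anal.} \textbf{34}
550--568.

Berg, C. (2004). Integral representation of some functions related to the gamma
function. \emph{Mediterr. J. Math.} \textbf{1} 433--439.

Boas, R.P. (1954). \emph{Entire Functions}. New York: Academic Press.

de Branges, L. (1968). \emph{Hilbert Spaces of Entire Functions}. Englewood
Cliffs: Prentice-Hall.

DLMF. \emph{NIST Digital Library of Mathematical Functions}.
\texttt{https://dlmf.nist.gov}.

Feng, H. and Ge, Y. (2022). Isotropic positive definite functions on spheres.
Available as arXiv:2604.11187.

Gasper, G. (1975). Positive integrals of Bessel functions.
\emph{SIAM J. Math. Anal.} \textbf{6} 868--881.

Ge, Y. (2026). Isotropic positive definite functions on spheres:
Even-dimensional Gneiting's problem. arXiv:2608.22173.

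Gneiting, T. (1999). Radial positive definite functions generated by Euclid's
hat. \emph{J. Multivariate Anal.} \textbf{69} 88--119.

Gneiting, T. (2013). Strictly and non-strictly positive definite functions on
spheres. \emph{Bernoulli} \textbf{19} 1327--1349.

Griffith, J.L. (1955). Hankel transforms of functions zero outside a finite
interval. \emph{J. Proc. Roy. Soc. New South Wales} \textbf{89} 109--115.

Huang, W. and Zhang, H. (2026). Exact-support counterexamples to
Euclidean-to-spherical transfer of positive definiteness in even dimensions.
arXiv:2608.25639.

Lu, T. (2025). Strictly positive definite functions on spheres.
\emph{J. Approx. Theory} \textbf{306} 106120.

Nie, Z. and Ma, C. (2019). Isotropic positive definite functions on spheres
generated from those in Euclidean spaces. \emph{Proc. Amer. Math. Soc.}
\textbf{147} 3047--3056.

Schoenberg, I.J. (1938). Metric spaces and completely monotone functions.
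\emph{Ann. of Math.} \textbf{39} 811--841.

Schoenberg, I.J. (1942). Positive definite functions on spheres.
\emph{Duke Math. J.} \textbf{9} 96--108.

Unser, M. and Blu, T. (2000). Fractional splines and wavelets. \emph{SIAM Rev.}
\textbf{42} 43--67.

Xu, Y. (2018). Positive definite functions on the unit sphere and integrals of
Jacobi polynomials. \emph{Proc. Amer. Math. Soc.} \textbf{146} 2039--2048.

Xu, Y. and Cheney, E.W. (1992). Strictly positive definite functions on spheres.
\emph{Proc. Amer. Math. Soc.} \textbf{116} 977--981.

\endgroup
\end{document}
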